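\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sym}{\mathbf{Sym}}
\newcommand{\alt}{\mathbf{Alt}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A Short Proof of the Lower Bound for\\ Symmetric Circuits for the Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Dawar and Wilsenach (ITCS 2022) prove that, in characteristic zero, an
  arithmetic circuit for the determinant has exponential size if it is symmetric
  under independent even permutations of the rows and of the columns. Their proof
  combines a structure theorem for permutation groups, bijection games, CFI
  graphs and random expanders. We give a proof that uses none of these and
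  consists of two elementary lemmas and an induction. It shows that the function
  computed by a small circuit symmetric under even permutations must also be
  fixed by a transposition, whereas the determinant changes sign. The argument
  needs symmetry only on the rows, works in every characteristic other than two,
  and gives the explicit bound $2^{(n-6)/4}$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Valiant's conjecture asserts that the permanent, unlike the determinant, has no
arithmetic circuits of polynomial size. It remains open, and much work has gone
into lower bounds for restricted circuits. One such restriction, due to Dawar and
Wilsenach~\cite{DW20}, is \emph{symmetry}. If a group $G$ permutes the variables,
a circuit is $G$-symmetric when each element of $G$ is induced by an automorphism
of the circuit.

The cost of the $n\times n$ determinant in this model depends sharply on $G$. Over
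a field of characteristic zero, it has polynomial-size circuits when $G$ is
$\sym_n$, moving rows and columns together~\cite{DW20}. The main theorem
of~\cite{DW22} is that it has no circuits of size $2^{o(n)}$ when $G$ is
$\alt_n\times\alt_n$, moving rows and columns independently. The proof given there
has four stages. A theorem on subgroups of small
index~\cite[Theorem~5.2B]{DM96} assigns small supports to the gates. A restricted
bijection game is shown to limit what circuits with small supports can
distinguish. The game is then won on matrices built by the Cai--F\"urer--Immerman
construction~\cite{CFI92}. Finally, these matrices are made non-singular by
constructing well-connected cubic bipartite graphs with an odd number of perfect
matchings.

Here we prove the theorem directly, in the stronger form shown in the last line of
Table~\ref{tab:results}. In particular, we obtain it in odd characteristic, a case
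left open in~\cite{DW22}. The only outside facts we use are that transpositions
generate the symmetric group and that $3$-cycles generate the alternating group.

\begin{table}[h]
  \centering
  \begin{tabular}{c|c|c|c}
    $G$ & characteristic & size & source \\ \hline
    $\sym_n$ & $0$ & polynomial & \cite{DW20} \\
    $\alt_n\times\alt_n$ & $0$ & at least $2^{\Omega(n)}$ & \cite{DW22} \\
    $\alt_n\times\{\id\}$ & not $2$ & more than $2^{(n-6)/4}$ & Theorem~\ref{thm:main}
  \end{tabular}
  \caption{The size of $G$-symmetric circuits for the determinant.}
  \label{tab:results}
\end{table}

The proof has three ingredients.
\begin{enumerate}
\item Odd permutations need not act on the gates of an $\alt_n$-symmetric circuit,
  but they do act on functions. We therefore study the multiset of functions that
  enter a gate, in place of the gate itself.
\item An object with an orbit of size $r$ under $\sym_n$ is fixed by all even
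  permutations of some set of at least $n-2\log_2 r$ points
  (Lemma~\ref{lem:even}). This follows by choosing a maximal family of disjoint
  transpositions.
\item If the members of a multiset have small supports, the word ``even'' can be
  dropped from~(2) (Lemma~\ref{lem:parity}). The reason is that, on any one
  member, a transposition can be imitated by a product of two transpositions.
\end{enumerate}
By induction, the output of a small circuit is fixed by a transposition, and so is
not the determinant.

These ingredients have precedents. Supports were used for choiceless computation
by Blass, Gurevich and Shelah~\cite{BGS99} and for symmetric circuits by Anderson
and Dawar~\cite{AD17}, who also bound orbits from below by counting products of
independent permutations. The statement in~(2) is a quantitatively weaker relative
of the classical theorem~\cite[Theorem~5.2B]{DM96}. Our proof of it produces
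$3$-cycles as commutators, a device familiar from Bochert's bound on primitive
groups~\cite{Bochert89}. The closest precedent for~(3) is the support theorem of
Dawar and Wilsenach in~\cite[Theorem~4.10]{DWrank}; see also the account
in~\cite{DPS25}. It passes from an alternating group to a symmetric group inside
the stabilizer of a gate, in a circuit that is assumed to be $\sym_n$-symmetric.
What we add is the short proof of~(2), and the observation that, thanks to~(1),
this passage needs only $\alt_n$-symmetry and then gives the lower bound by
itself. The more recent theory of symmetric circuits in~\cite{DPS25,DwPS26,DDPS26}
is built mainly for polynomials invariant under $\sym_n\times\sym_n$, which the
determinant is not. We know of no earlier proof of the theorem besides the
original one.

Sections~\ref{sec:background} and~\ref{sec:symm-circ} fix the definitions.
Section~\ref{sec:supports} contains the two lemmas and the induction, and
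Section~\ref{sec:lower-bound} deduces the lower bound.

\section{Background}\label{sec:background}

Let $[n]=\{1,\ldots,n\}$. Logarithms are to base $2$.

\subsection{Groups}

The symmetric and alternating groups on $[n]$ are $\sym_n$ and $\alt_n$. Groups
act on the left. A permutation \emph{avoids} a set $S\subseteq[n]$ if it fixes
every element of $S$.

An action on a set $Z$ gives an action on finite multisets of elements of $Z$,
member by member. Thus $\sigma z$ occurs in $\sigma L$ as often as $z$ occurs in
$L$. An action on a set $X$ of variables gives an action on functions
$f:K^X\to K$, for any set $K$, by
\[
  (\sigma f)(M)=f(M\circ\sigma)\qquad\text{for } M:X\to K.
\]

\subsection{Circuits}

A \emph{circuit} with variables $X$ and values $K$ is a finite directed acyclic
graph with one output. Its vertices are called \emph{gates}, its edges
\emph{wires}, and its \emph{size} is the number of gates. An input gate is
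labelled by a variable or by a constant from $K$. Every other gate is
\emph{internal}, and is labelled by an operation whose result depends only on the
multiset of its arguments. In an \emph{arithmetic circuit}, $K$ is a field and the
operations are $+$ and $\times$, with unbounded fan-in.

Each gate $g$ computes a function $f_g:K^X\to K$. For an internal gate $g$, let
$L_g$ be the multiset containing one copy of $f_h$ for each wire from a gate $h$
to $g$. If $g$ has label $b$, then $f_g=b(L_g)$, where $b$ is applied pointwise.
Pointwise operations commute with permuting the variables, so for every
permutation $\sigma$ of $X$,
\begin{equation}\label{eq:commute}
  \sigma f_g=b(\sigma L_g).
\end{equation}

\section{Symmetric Circuits}\label{sec:symm-circ}

We use the model of~\cite{DW20,DW22}.

\begin{definition}
  Let $G$ act on $X$ and let $C$ be a circuit with variables $X$. An
  \emph{automorphism extending} $\sigma\in G$ is an automorphism of the directed
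  graph of $C$ that takes gates labelled $x\in X$ to gates labelled $\sigma x$ and
  preserves all other labels. The circuit is \emph{$G$-symmetric} if every
  $\sigma\in G$ has such an extension. The \emph{orbit} of a gate is the set of
  its images under automorphisms extending elements of $G$, and the \emph{orbit
  size} of $C$ is the largest size of the orbit of a gate.
\end{definition}

The orbit size of a circuit is at most its size. We do not require extensions to
be unique.

\begin{lemma}\label{lem:equivariance}
  If $\alpha$ is an automorphism extending $\sigma$, then
  $f_{\alpha g}=\sigma f_g$ for every gate $g$, and $L_{\alpha g}=\sigma L_g$ for
  every internal gate $g$.
\end{lemma}
\begin{proof}
  For input gates this holds by definition. If $g$ is internal, $\alpha$ maps the
  wires into $g$ bijectively to the wires into $\alpha g$. So
  $L_{\alpha g}=\sigma L_g$ by induction, and $f_{\alpha g}=\sigma f_g$
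  by~\eqref{eq:commute}.
\end{proof}

\section{Supports}\label{sec:supports}

The argument turns on the difference between the following two notions.

\begin{definition}
  Let $\sym_n$ act on a set containing $z$. A set $S\subseteq[n]$ is a
  \emph{support} of $z$ if every permutation avoiding $S$ fixes $z$. It is an
  \emph{even support} of $z$ if every even permutation avoiding $S$ fixes $z$.
\end{definition}

\subsection{Bounds on Even Supports}

We first show that a small orbit gives a small even support. This has nothing to
do with circuits.

\begin{lemma}\label{lem:even}
  If the orbit of $z$ under $\sym_n$ has at most $r$ elements, then $z$ has an
  even support of size at most $2\log r$.
\end{lemma}
\begin{proof}
  Choose pairwise disjoint transpositions $\tau_1,\ldots,\tau_m$, with $m\geq0$ as
  large as possible, such that no non-identity element of the group
  $E=\langle\tau_1,\ldots,\tau_m\rangle$ fixes $z$. The $2^m$ elements of $E$ send
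  $z$ to distinct images, so $m\leq\log r$. Let $S$ be the set of the $2m$ points
  moved by the $\tau_i$. We show that $S$ is an even support.

  Let $\tau$ be a transposition avoiding $S$. By the maximality of $m$, some
  non-identity element of $\langle E,\tau\rangle=E\cup E\tau$ fixes $z$, and this
  element must lie in $E\tau$. Hence, for any distinct $a,b,c\in[n]\setminus S$,
  there are $e,e'\in E$ such that $e(a\,b)$ and $e'(b\,c)$ both fix $z$. The
  elements of $E$ commute with $(a\,b)$ and $(b\,c)$, and square to the identity.
  Therefore $z$ is fixed by
  \[
    \bigl(e(a\,b)\,e'(b\,c)\bigr)^2=(ee')^2\bigl((a\,b)(b\,c)\bigr)^2=(a\,c\,b).
  \]
  So every $3$-cycle avoiding $S$ fixes $z$, and these $3$-cycles generate the
  group of even permutations avoiding $S$.
\end{proof}

\subsection{From Even Supports to Supports}

The next lemma supplies the odd permutations.

\begin{lemma}\label{lem:parity}
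  Let $2k\leq n-2$, and let $L$ be a finite multiset each of whose members has a
  support of size at most $k$. Then any even support $S$ of $L$ with $|S|\leq k$
  is a support of $L$.
\end{lemma}
\begin{proof}
  It suffices to show that $\tau L=L$ for each transposition $\tau$ avoiding $S$.
  Take a member $z$ of $L$ and a support $T$ of $z$ with $|T|\leq k$. Since
  $|S\cup T|\leq n-2$, there is a transposition $\rho$ avoiding $S\cup T$. It
  fixes $z$, and $\tau\rho$ is even and avoids $S$. Thus
  \[
    \tau\rho z=\tau z\qquad\text{and}\qquad\tau\rho L=L.
  \]
  It follows that $\tau z$ occurs in $L$ exactly as often as $z$ does. This holds
  for every member $z$ of $L$, so $\tau L$ is a sub-multiset of $L$. The two have
  the same size and are therefore equal.
\end{proof}

\subsection{Bringing it Together}

We now apply the two lemmas at each gate. Note that the circuit is only assumed to
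be symmetric under $\alt_n$, while the conclusion concerns all permutations.

\begin{theorem}[Support Theorem]\label{thm:support}
  Let $\sym_n$ act on $X$ so that every variable has a support of size at most
  $2$. Let $C$ be an $\alt_n$-symmetric circuit with variables $X$ and orbit size
  $s\leq2^{(n-6)/4}$. Then, for every gate $g$, the function $f_g$ has a support
  of size at most $k=2\log(2s)$. In particular, $f_g$ is fixed by a transposition.
\end{theorem}
\begin{proof}
  The bounds $1\leq s\leq2^{(n-6)/4}$ give $k\geq2$ and $2k\leq n-2$. We use
  induction on the gates. A constant has the empty support, and a variable has a
  support of size at most $2\leq k$.

  Let $g$ be internal. By Lemma~\ref{lem:equivariance}, each image of $L_g$ under
  $\alt_n$ is $L_{g'}$ for some $g'$ in the orbit of $g$. So $L_g$ has at most $s$
  images under $\alt_n$, and hence at most $2s$ under $\sym_n$. By
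  Lemma~\ref{lem:even}, it has an even support $S$ with $|S|\leq k$. By induction,
  each member of $L_g$ has a support of size at most $k$, so
  Lemma~\ref{lem:parity} shows that $S$ is a support of $L_g$.
  By~\eqref{eq:commute}, a permutation that fixes $L_g$ also fixes $f_g$. Thus $S$
  is a support of $f_g$.

  Finally, since $k\leq n-2$, any set of size at most $k$ is avoided by some
  transposition.
\end{proof}

\section{Lower Bound for the Determinant}\label{sec:lower-bound}

Let $X=\{x_{ij}\mid i,j\in[n]\}$, so that assignments to $X$ are $n\times n$
matrices. A pair $(\sigma,\pi)\in\sym_n\times\sym_n$ sends $x_{ij}$ to
$x_{\sigma(i)\pi(j)}$.

\begin{theorem}[Main Theorem]\label{thm:main}
  Let $\ff$ be a field of characteristic other than $2$. Every
  $\alt_n\times\{\id\}$-symmetric arithmetic circuit over $\ff$ that agrees with
  the determinant on $\{0,1\}$-matrices has orbit size, and hence size, greater
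  than $2^{(n-6)/4}$. In particular, no family of $\alt_n\times\alt_n$-symmetric
  circuits of size $2^{o(n)}$ computes the determinant over $\ff$.
\end{theorem}
\begin{proof}
  Let $\sym_n$ act on the rows, so that $x_{ij}$ has the support $\{i\}$. Suppose
  that such a circuit has orbit size at most $2^{(n-6)/4}$, and let $f$ be the
  function at its output. By Theorem~\ref{thm:support}, $\tau f=f$ for some
  transposition $\tau$. If $I$ is the identity matrix, then $I\circ\tau$ is $I$
  with two rows exchanged. Hence
  \[
    1=f(I)=(\tau f)(I)=f(I\circ\tau)=-1,
  \]
  which is false in $\ff$. The last assertion follows because an
  $\alt_n\times\alt_n$-symmetric circuit is also $\alt_n\times\{\id\}$-symmetric.
\end{proof}

\section{Concluding Discussion}

The proof uses nothing about the determinant except that it changes sign. The
function at the output of an $\alt_n$-symmetric circuit is fixed by $\alt_n$, by
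Lemma~\ref{lem:equivariance}. Under the hypotheses of Theorem~\ref{thm:support} it
is also fixed by a transposition, and so by all of $\sym_n$. The same lower bound
therefore holds for every function that is invariant under $\alt_n$ but not under
$\sym_n$, whatever operations on multisets are allowed at the gates. Over an
infinite field of characteristic other than two, examples are the Vandermonde
product $\prod_{i<j}(x_i-x_j)$ and, for even $n$, the Pfaffian of
$(x_{ij}-x_{ji})$ with rows and columns permuted together.

This also marks the limit of the method. It gives nothing for the permanent, or
for the determinant in characteristic two, since both are fixed by odd
permutations of the rows. The lower bounds for the permanent in~\cite{DW20,DW22}
rest on games, and we do not replace those arguments. It would be interesting to
know how far the group in Theorem~\ref{thm:main} can be reduced before the
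determinant has small symmetric circuits.

\end{document}
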